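\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\bf\Large Optimal $L_q$--$L_p$ decay for non-local subdiffusion equations
with rough coefficients via a transfer principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7em}

\begin{abstract}
We consider non-local in time diffusion equations in divergence form with an
arbitrary kernel of type $\mathcal{PC}$ and coefficients that are only measurable
in time and space. On any bounded domain, every $L_q$--$L_p$ norm of the solution
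operator is shown to be at most a constant times the corresponding norm for the
Laplacian. The constant depends on the domain alone. It equals one for balls and
for $\R^N$, and for no other bounded Lipschitz domain. As a consequence, the sharp
$L_2$-decay rate of Vergara and Zacher holds in all $L_p$, $1\le p\le\infty$, and
we obtain the optimal smoothing estimates in their exact range of exponents. We
also prove two-sided pointwise bounds of Aronson type. The proofs rest on a
principle that transfers convex estimates from parabolic equations to the
non-local problem.
\end{abstract}

\section{Introduction and main results}
Throughout, $\Omega$ is either a bounded domain in $\R^N$ or $\R^N$ itself. The
subject of this paper is the decay of solutions to
\begin{equation}\label{prob}
\partial_t\big(k*[u-u_0]\big)-\dv\big(A(t,x)Du\big)=0\quad\mbox{in }(0,\infty)\times\Omega,
\qquad u|_{\partial\Omega}=0,
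\end{equation}
where $(k*v)(t)=\int_0^tk(t-\tau)v(\tau)\,d\tau$. Our standing assumptions are
those of Vergara and Zacher \cite{VZ}.
\begin{itemize}
\item[{\bf ($\mathcal{PC}$)}] The kernel $k\ge0$ is locally integrable on $\R_+$ and
nonincreasing, and $k*l=1$ on $(0,\infty)$ for some $l\in L_{1,loc}(\R_+)$.
\item[{\bf ($\mathcal{H}$)}] The real matrix $A$ is measurable and bounded on
$(0,T)\times\Omega$ for each $T>0$, and $A(t,x)\xi\cdot\xi\ge\nu|\xi|^2$ for
a.a.\ $(t,x)$ and all $\xi\in\R^N$, where $\nu>0$.
\end{itemize}
The matrix need not be symmetric. The model kernel is $k=g_{1-\alpha}$ with
$\alpha\in(0,1)$ and $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$, for which $l=g_\alpha$
and (\ref{prob}) is the time-fractional diffusion equation.

We write $|\cdot|_p$ for the norm of $L_p$ and $(\cdot|\cdot)$ for the inner product
of $L_2$. Let $u_0\in L_2(\Omega)$. As in \cite{VZ}, a {\em weak solution
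(subsolution, supersolution)} of (\ref{prob}) is a function $u$ such that, for every
$T>0$, $u\in L_2(0,T;H^1_0(\Omega))$, the function $k*u$ lies in
$C([0,T];L_2(\Omega))$ and vanishes at $0$, and
\[
\int_0^T\Big(-\big(k*[u-u_0]\,\big|\,\eta_t\big)+(ADu|D\eta)\Big)\,dt=\,(\le,\,\ge)\,0
\]
for all nonnegative $\eta\in H^1(0,T;L_2(\Omega))\cap L_2(0,T;H^1_0(\Omega))$ with
$\eta(T)=0$. The {\em relaxation function} $s_\mu$, $\mu\ge0$, is defined by
$s_\mu+\mu\,l*s_\mu=1$.

Let $\Omega$ be bounded, and let $\lambda_1$ be the first Dirichlet eigenvalue of
$-\Delta$. The main theorem of \cite{VZ} states that weak subsolutions satisfy
\begin{equation}\label{VZest}
|u_+(t)|_2\le s_{\nu\lambda_1}(t)\,|[u_0]_+|_2,\quad\mbox{a.a. }t>0.
\end{equation}
So in $L_2$ no matrix produces slower decay than $A=\nu I$. In other norms the
energy method gives less. For $1<p<\infty$ it leads to the function
$s_{\nu\lambda_1\rho(p)}$ with $\rho(p)=4(p-1)/p^2$, see \cite[Remark 5.1]{VZ}.
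This bound degenerates as $p\to1$ or $p\to\infty$, and for some kernels it is off by
an exponential factor for each $p\ne2$ (Example \ref{ex2}). In the time-fractional
case the method has been extended to many other operators in \cite{DVV}.

For $\Omega=\R^N$, $k=g_{1-\alpha}$ and $u_0\in L_1\cap L_2$, Kemppainen, Siljander,
Vergara and Zacher \cite{KSVZ} found the $L_2$-rate $t^{-\alpha\min\{1,N/4\}}$,
$N\neq4$, for the Laplacian. For rough coefficients they obtained
$t^{-\alpha N/(N+4)}$ and asked whether this is optimal. Very recently Ignat
\cite{Ig} answered the question for $N=1$, by proving the optimal $L_1$--$L_p$ rates
for $k=g_{1-\alpha}$ and uniformly bounded coefficients. His energy method also
admits convection and absorption terms, and multidimensional analogues are announced
in \cite{Ig}.

We will show that $\nu I$ is the worst matrix for every kernel, every dimension and
every pair of Lebesgue norms, up to a constant. Problem (\ref{prob}) has exactly one
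weak solution \cite{Za09}, and we will see that it is weakly continuous in $t$ with
values in $L_2(\Omega)$. We may therefore write $u(t)=S_A(t)u_0$ for {\em every}
$t>0$. For an operator $S$ on $L_2(\Omega)$ put
\[
\|S\|_{q\to p}=\sup\{|Sf|_p:\ f\in L_2\cap L_q,\ |f|_q\le1\}\in[0,\infty].
\]
Let $E^\#$ be the ball centred at $0$ with the same measure as $E$, with
$(\R^N)^\#=\R^N$, and let $f^\#$ be the symmetric decreasing rearrangement of $|f|$.

\begin{theorem}\label{T1}
(i) There is a finite constant $C_\Omega$, depending only on $\Omega$, such that
\begin{equation}\label{main}
\|S_A(t)\|_{q\to p}\le C_\Omega\,\|S_{\nu I}(t)\|_{q\to p}
\end{equation}
for all $k$, $\nu$, $A$ satisfying ($\mathcal{PC}$) and ($\mathcal H$), all $t>0$, and
all $p,q\in[1,\infty]$. From now on $C_\Omega$ is the least such constant.

(ii) Let $u(t)=S_A(t)u_0$, and let $U$ solve (\ref{prob}) on $\Omega^\#$ with matrix
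$\nu I$ and datum $u_0^\#$. Then for $t>0$, $p\in[1,\infty]$ and all sets
$E\subset\Omega$ of finite measure,
\[
|u(t)|_p\le|U(t)|_p,\qquad \int_E|u(t)|\,dx\le\int_{E^\#}U(t)\,dx.
\]
In particular $C_\Omega=1$ if $\Omega$ is a ball or $\R^N$.

(iii) If $\Omega$ is a bounded Lipschitz domain other than a ball, then $C_\Omega>1$.
Moreover, $C_\Omega$ is unbounded on the family of planar ellipses.
\end{theorem}

The next result identifies the rate. For $1\le q\le p\le\infty$ set
\[
\beta=\frac N2\Big(\frac1q-\frac1p\Big).
\]
We call $(q,p)$ {\em admissible} if $\beta<1$, or if $\beta=1$ and $1<q<p<\infty$.

\begin{theorem}\label{T2}
Let $\Omega$ be bounded, $\mu=\nu\lambda_1$, and $1\le q\le p\le\infty$.

(i) If $(q,p)$ is admissible, then with $C=C(\Omega,p,q)$
\begin{equation}\label{rate}
\|S_A(t)\|_{q\to p}\le C\,\frac{s_\mu(t)}{(1-s_\mu(t))^\beta},\quad t>0.
\end{equation}
For $p=q$ the constant depends only on $\Omega$.

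(ii) For $A=\nu I$ the reverse inequality holds for all $t>0$, with a constant
$c(\Omega,p,q)>0$.

(iii) If $(q,p)$ is not admissible, then $\|S_{\nu I}(t)\|_{q\to p}=\infty$ whenever
$k(t)>0$.
\end{theorem}

In particular, (\ref{VZest}) extends to the whole Lebesgue scale with the same
relaxation function.

\begin{corollary}\label{C1}
Let $\Omega$ be bounded. There is $C=C(\Omega)$ such that every weak subsolution
(supersolution) of (\ref{prob}) satisfies, for all $p\in[1,\infty]$,
\[
|u_{+(-)}(t)|_p\le C\,s_{\nu\lambda_1}(t)\,|[u_0]_{+(-)}|_p,\quad\mbox{a.a. }t>0.
\]
For admissible $(q,p)$, the norm $|u_{+(-)}(t)|_p$ is for a.a.\ $t$ at most
$|[u_0]_{+(-)}|_q$ times the right-hand side of (\ref{rate}).
\end{corollary}

In the whole space we obtain the answer to the question from \cite{KSVZ} in all
dimensions and for all kernels of type $\mathcal{PC}$.

\begin{corollary}\label{C2}
Let $\Omega=\R^N$ and let $(q,p)$ be admissible. Then
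\[
\|S_A(t)\|_{q\to p}\le C(N,p,q)\,\big[\nu\,(1*l)(t)\big]^{-\beta},\quad t>0.
\]
If $u_0\in L_1\cap L_2$ and $N\ne4$, then
$|u(t)|_2\le C(N)[\nu(1*l)(t)]^{-\min\{1,N/4\}}(|u_0|_1+|u_0|_2)$. For $N=4$ the same
bound holds for the weak $L_2$-norm of $u(t)$.
\end{corollary}

So far no upper bound for $A$ has entered the constants. Given such a bound, the
solution can be estimated pointwise, and from both sides. Let $Z_c(t,x)$ be the
fundamental solution of (\ref{prob}) on $\R^N$ with $A=cI$, and let $\star$ denote
convolution in $x$.

\begin{theorem}\label{T3}
Assume in addition that $|A|\le\Lambda$, and let $u(t)=S_A(t)u_0$.

(i) If $\Omega=\R^N$ and $u_0\ge0$, then with $C=C(N,\nu,\Lambda)$
\[
C^{-1}Z_{1/C}(t)\star u_0\le u(t)\le C\,Z_C(t)\star u_0\quad\mbox{a.e. in }\R^N,\ \mbox{for all }t>0.
\]

(ii) Let $\Omega$ be bounded, $\mu=\nu\lambda_1$, and $u_0\in L_\infty(\Omega)$. Then
$u$ is continuous on $(0,\infty)\times\Omega$. There is
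$\gamma=\gamma(N,\nu,\Lambda)\in(0,1)$ such that for each open $\Omega'\Subset\Omega$
\[
|u(t)|_{C^\gamma(\overline{\Omega'})}\le C(\nu,\Lambda,\Omega,\Omega')\,
\frac{s_\mu(t)}{(1-s_\mu(t))^{\gamma/2}}\,|u_0|_\infty,\quad t>0.
\]
If moreover $0\le u_0\not\equiv0$, then $u(t,x)\ge c\,s_M(t)$ for $t\ge1$ and
$x\in\Omega'$. Here $M=M(\nu,\Lambda,\Omega)>0$, and $c>0$ is independent of $t$ and $x$.
\end{theorem}

For coefficients that do not depend on $t$, two-sided bounds as in (i) can be found
in \cite{CKKW} and \cite{JK}. H\"older continuity in both variables is due to Zacher
\cite{Za13} for $k=g_{1-\alpha}$, and to Kubica, Ryszewska and Zacher \cite{KRZ} for a
wide subclass of $\mathcal{PC}$. Part (ii) gives less regularity in $t$, but it covers
the whole class and contains the sharp decay.

Let us explain the idea behind these results. If $L=-\dv(AD\,\cdot)$ is independent
of $t$, the subordination principle \cite[Chapter 4]{Pr} gives
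$S_A(t)=\int e^{-\tau L}\varrho_t(d\tau)$ with probability measures $\varrho_t$
determined by $k$. If $L$ depends on $t$, one should think of $S_A(t)$ as an average
of products $e^{-\tau_1L(t_1)}\cdots e^{-\tau_mL(t_m)}$ in which the total duration
$\tau_1+\dots+\tau_m$ still has the law $\varrho_t$. Each product is the propagator of
an ordinary parabolic equation whose coefficients jump in time. Since the classical
estimates need no regularity of the coefficients, they apply to all products
uniformly, and every {\em convex} estimate survives the averaging. This is the
{\em transfer principle}, Theorem \ref{transfer}. For instance, the parabolic bound
$e^{-\nu\lambda_1\tau}$ in $L_2$ is turned into (\ref{VZest}).

The representation by time-ordered products is due to Kolokoltsov \cite{Ko}. He
derived an operator-valued Feynman--Kac formula, under technical assumptions on the
generators, through compound Poisson approximation. We prove an inequality version
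for weak solutions under ($\mathcal H$) alone, using the regularized kernels of
\cite{Za08} and \cite{VZ}. Theorem \ref{T1}(iii) is related to the work of Iyer,
Novikov, Ryzhik and Zlato\v s \cite{INRZ}. They showed that discs are the only simply
connected planar domains in which no incompressible drift increases the maximal
expected exit time. Averaging along closed curves, which we use for the ellipses,
also appears there.

Section \ref{S2} contains the facts we need on the relaxation function, and Section
\ref{S3} the transfer principle. The parabolic estimates to be transferred are
derived in Section \ref{S4}. Section \ref{S5} proves the norm estimates, Section
\ref{S6} proves Theorem \ref{T1}(iii), and Section \ref{S7} proves Theorem \ref{T3}.
We close with three examples of kernels.

\section{Preliminaries}\label{S2}
\subsection{The relaxation function}
We use the following known consequences of ($\mathcal{PC}$), see \cite[Sections 1, 2.1
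and 6]{VZ}. The kernel $l$ is nonnegative. For $\mu>0$ the function $s_\mu$ is
nonnegative, nonincreasing and locally absolutely continuous on $\R_+$. Its negative
derivative $h_\mu=-\dot s_\mu\ge0$ satisfies
\begin{equation}\label{hmu}
h_\mu+\mu\,l*h_\mu=\mu l,\qquad k*h_\mu=\mu s_\mu=:k_\mu,\qquad 1*h_\mu=1-s_\mu .
\end{equation}
Moreover,
\begin{equation}\label{sb}
\frac{k(t)}{k(t)+\mu}\le s_\mu(t)\le\frac1{1+\mu(1*l)(t)}<1,\quad t>0.
\end{equation}
In \cite{VZ} this is stated for a.a.\ $t$; it extends to all $t$ because $s_\mu$ is
continuous and $k$ is monotone. By (\ref{hmu}) and (\ref{sb}), $(h_n)$ is an
approximate identity. Thus $h_n*f\to f$ in $L_r(0,T;X)$ for $1\le r<\infty$ and every
Banach space $X$, and $k_n\to k$ in $L_1(0,T)$.

\begin{lemma}\label{L21}
For $\mu>0$, $r\ge0$ and $t>0$ we have
$\displaystyle s_{(1+r)\mu}(t)\le\frac{s_\mu(t)}{1+r(1-s_\mu(t))}$.
\end{lemma}
{\em Proof.} The function $y=s_{(1+r)\mu}$ solves $y+\mu\,l*y=f$ with
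$f=1-r\mu\,l*y$. By (\ref{hmu}), $y=f-h_\mu*f=s_\mu-r\,h_\mu*y$. Since $y$ is
nonincreasing, $h_\mu*y\ge(1-s_\mu)y$. \eop

\subsection{The subordination measures}
For each $t>0$ there is a probability measure $\varrho_t$ on $[0,\infty)$ such that
\begin{equation}\label{rho}
s_\mu(t)=\int e^{-\mu\tau}\varrho_t(d\tau),\quad\mu\ge0,
\end{equation}
see \cite[Proposition 4.9]{Pr} and \cite[Section 2]{KSVZ}. By (\ref{sb}) it has no atom
at $0$, so we regard it as a measure on $(0,\infty)$. With the Gaussian
$H_\sigma(x)=(4\pi\sigma)^{-N/2}e^{-|x|^2/(4\sigma)}$ one has
$Z_c(t)=\int H_{c\tau}\,\varrho_t(d\tau)$.

If the Laplace transforms of a sequence of probability measures on $(0,\infty)$
converge pointwise to that of $\varrho_t$, then the integrals of bounded continuous
functions converge too. This is the continuity theorem \cite[XIII.1]{Fe}. In particular,
$t\mapsto\int\omega\,d\varrho_t$ is continuous on $(0,\infty)$ for bounded continuous
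$\omega$.

\begin{lemma}\label{L22}
Let $\mu,t>0$ and $0\le\beta<1$, and write $s=s_\mu(t)$. Then
\begin{align}
\int(\mu\tau)^{-\beta}e^{-\mu\tau}\varrho_t(d\tau)&\le\frac{\Gamma(1-\beta)\,s}{(1-s)^\beta},
&\varrho_t((0,\tau])&\le\frac{e\mu s}{1-s}\,\tau\quad(0<\tau\le1/\mu),\label{mom1}\\
\int\tau^{-\beta}\varrho_t(d\tau)&\le\frac{\Gamma(1-\beta)}{(1*l)(t)^\beta},
&\varrho_t((0,\tau])&\le\frac{e\,\tau}{(1*l)(t)}\quad(\tau>0).\label{mom2}
\end{align}
\end{lemma}
{\em Proof.} We may assume $\beta>0$. By (\ref{rho}), Fubini's theorem and Lemma
\ref{L21}, the integral in (\ref{mom1}) equals
\[
\frac1{\Gamma(\beta)}\int_0^\infty r^{\beta-1}s_{(1+r)\mu}(t)\,dr
\le\frac s{\Gamma(\beta)}\int_0^\infty\frac{r^{\beta-1}\,dr}{1+r(1-s)}
=\frac{\Gamma(1-\beta)\,s}{(1-s)^\beta}.
\]
Next, $\varrho_t((0,\tau])\le e\,s_{1/\tau}(t)$. Apply Lemma \ref{L21} with
$1+r=1/(\mu\tau)$ and use $1+r(1-s)\ge(1+r)(1-s)$. The same computations, with
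(\ref{sb}) in place of Lemma \ref{L21}, give (\ref{mom2}). \eop

We also record a consequence of the layer cake formula. If $\varphi\ge0$ is
nonincreasing, then
\begin{equation}\label{layer}
\varrho_t((0,\tau])\le a\tau\ \mbox{ for }\tau\le\tau_0\quad\Longrightarrow\quad
\int_{(0,\tau_0]}\varphi\,d\varrho_t\le a\int_0^{\tau_0}\varphi\,d\tau,
\end{equation}
and the same is true with both inequalities involving $a$ reversed.

\section{The transfer principle}\label{S3}
After a change on a null set, $A$ is a Borel function and the bounds assumed on it
hold everywhere. Let $L(t)$ be the operator in $L_2(\Omega)$ associated with the form
$(A(t,\cdot)Dv|Dw)$ on $H^1_0(\Omega)$. Then $e^{-\tau L(t)}$, $\tau\ge0$, is a semigroup
of positive contractions. For $\tau>0$ we define the set of {\em propagators}
\[
\cP_\tau=\big\{e^{-\tau_1L(t_1)}\cdots e^{-\tau_mL(t_m)}:\ m\ge1,\ t_j>0,\ \tau_j>0,\
\tau_1+\dots+\tau_m=\tau\big\}.
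\]

\begin{theorem}\label{transfer}
Let $u_0\in L_2(\Omega)$. Problem (\ref{prob}) has a unique weak solution $u$. It has a
weakly continuous representative $[0,\infty)\to L_2(\Omega)$ with $u(0)=u_0$, and every
weak subsolution is a.e.\ less than or equal to $u$.

Let $F:L_2(\Omega)\to(-\infty,\infty]$ be convex and lower semicontinuous, and let
$\omega:(0,\infty)\to\R$ be continuous. If $F(Pu_0)\le\omega(\tau)$ for all $\tau>0$ and
$P\in\cP_\tau$, then
\[
F(u(t))\le\int\omega(\tau)\,\varrho_t(d\tau)\quad\mbox{for all }t>0.
\]
\end{theorem}
The integral exists in $(-\infty,\infty]$, because $F$ is bounded below on bounded sets
and hence $\omega$ is bounded below. Existence and uniqueness are known, but we need the
particular approximation constructed below.

\medskip\noindent
{\em Proof.} a) {\em Comparison.} Let $w$ be a weak subsolution with datum $w_0$. As in
\cite{Za08}, we test with $\eta(t)=\int_0^{T-t}h_n(\sigma)\zeta(t+\sigma)\,d\sigma$, where
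$\zeta\ge0$ is itself a test function. Since $h_n*k=k_n$ and
\begin{equation}\label{yos}
\partial_t\big(k_n*[w-w_0]\big)=n\,(w-h_n*w-s_nw_0),
\end{equation}
Fubini's theorem and an integration by parts give
\begin{equation}\label{reg}
\int_0^T\Big(n\,(w-h_n*w-s_nw_0|\zeta)+\big(h_n*[ADw]\,\big|\,D\zeta\big)\Big)\,dt\le0 .
\end{equation}
By density this holds for all nonnegative $\zeta\in L_2(0,T;H^1_0)$. For solutions it is
an equality, without sign condition on $\zeta$.

Suppose $w_0=0$ and take $\zeta=w_+$. The first term has a nonnegative integral, by
$h_n*w\le h_n*w_+$, Young's inequality and $\int_0^\infty h_n\le1$. Letting $n\to\infty$
we get $\nu\int_0^T|Dw_+|_2^2\,dt\le0$, so $w_+=0$. Applied to differences, this proves
uniqueness and the statement on subsolutions.

b) {\em The approximate problem.} Fix $n\in\mathbb N$ and let
\begin{equation}\label{res}
J(t)=\big(I+\tfrac1nL(t)\big)^{-1}=\int_0^\infty ne^{-n\tau}e^{-\tau L(t)}\,d\tau .
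\end{equation}
These operators are contractions on $L_2$ and are bounded from $L_2$ to $H^1_0$,
uniformly in $t$. For $f\in L_2$ the map $t\mapsto J(t)f\in H^1_0$ is measurable, being
the pointwise limit of its Galerkin approximations. Define
\[
v_1(t)=s_n(t)J(t)u_0,\quad v_{m+1}(t)=J(t)(h_n*v_m)(t),\qquad
a_1=s_n,\quad a_{m+1}=h_n*a_m .
\]
By induction $|v_m(t)|_2\le a_m(t)|u_0|_2$, and
$a_1+\dots+a_m=1-1*h_n^{*m}$. We have $(1*h_n^{*m})(t)\le e^t\kappa^m$ with
$\kappa=\int_0^\infty e^{-\sigma}h_n(\sigma)\,d\sigma<1$. Hence $\sum_m a_m(t)=1$. The sum
$u_n=\sum_mv_m$ therefore satisfies $|u_n(t)|_2\le|u_0|_2$ and
$u_n=J\,(h_n*u_n+s_nu_0)$. The latter means that for all $t>0$
\begin{equation}\label{app}
n\,(u_n-h_n*u_n-s_nu_0|\psi)+(ADu_n|D\psi)=0,\quad\psi\in H^1_0(\Omega).
\end{equation}

c) {\em Convergence.} Take $\psi=u_n(t)$ and put $y=|u_n|_2^2$. From
$2(f|g)\le|f|_2^2+|g|_2^2$ and $1*h_n+s_n=1$ we obtain
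\[
n(y-h_n*y)+2\nu|Du_n|_2^2\le ns_n|u_0|_2^2 .
\]
We convolve with $l$. Since $n\,l*(y-h_n*y)=h_n*y\ge0$ and $n\,l*s_n\le1$, it follows that
\begin{equation}\label{energy}
2\nu\,l*|Du_n|_2^2\le|u_0|_2^2\quad\mbox{a.e.}
\end{equation}
A further convolution with $k$ shows that $(u_n)$ is bounded in $L_2(0,T;H^1_0)$. Let $u$
be a weak limit point. Then $|u(t)|_2\le|u_0|_2$ a.e., so $k*u$ is continuous and vanishes
at $0$. In (\ref{app}) take $\psi=\eta(t)$, use (\ref{yos}), and integrate by parts in $t$.
As $k_n\to k$ in $L_1(0,T)$, we can pass to the limit and find that $u$ is a weak
solution. By uniqueness the whole sequence converges weakly. Estimate (\ref{energy})
defines a closed convex subset of $L_2(0,T;H^1_0)$, so it also holds for $u$.

d) {\em Weak continuity.} The functions $z_n=h_n*u+s_nu_0$ belong to $C([0,T];L_2)$,
are bounded in norm by $|u_0|_2$, and satisfy $z_n(0)=u_0$. Let $\psi\in H^1_0$, and let
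$\Lambda_T$ be a bound for $|A|$ on $(0,T)\times\Omega$. By (\ref{reg}), the
Cauchy--Schwarz inequality, $h_n\le nl$ and (\ref{energy}), we have for a.a.\ $t<T$
\[
|(u(t)-z_n(t)|\psi)|\le\frac{\Lambda_T|D\psi|_2}n\,\big(h_n*|Du|_2^2\big)(t)^{1/2}
\le\frac{\Lambda_T|D\psi|_2|u_0|_2}{\sqrt{2\nu n}} .
\]
Hence the continuous functions $(z_n|\psi)$ converge uniformly on $[0,T]$. By density the
same holds for all $\psi\in L_2$. The weak limit of $z_n(t)$ is the required
representative.

e) {\em The law of the total duration.} Fix $n$ again. Let $\gamma_m$ be the $m$-fold
convolution power of the measure $ne^{-n\tau}d\tau$ on $(0,\infty)$, and define the
probability measure $\varrho^n_t=\sum_ma_m(t)\gamma_m$. Its Laplace transform at $\mu\ge0$,
\[
\phi(t)=\sum_ma_m(t)\Big(\frac n{n+\mu}\Big)^m,
\]
satisfies $(n+\mu)\phi=n(h_n*\phi+s_n)$. Convolving this identity with $l$ and using
(\ref{hmu}) gives $h_n*\phi+\mu\,l*\phi=1-s_n$. Together the two identities yield
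$(1+\mu/n)\phi+\mu\,l*\phi=1$, that is,
\[
\phi(t)=\frac n{n+\mu}\,s_{\frac{n\mu}{n+\mu}}(t).
\]
This tends to $s_\mu(t)$ as $n\to\infty$. Thus $\int\omega\,d\varrho_t^n\to\int\omega\,d\varrho_t$
for every $t>0$ and every bounded continuous $\omega$.

f) {\em Conclusion.} The functional $F$ is the supremum of its continuous affine
minorants, so it suffices to treat $F=(\cdot|\psi)$ with $\psi\in L_2$. Replacing $\omega$
by $\min\{\omega,|u_0|_2|\psi|_2\}$, we may assume that $\omega$ is bounded. By (\ref{res})
and the hypothesis,
\[
\big(J(t_1)\cdots J(t_m)u_0\,\big|\,\psi\big)\le\int\omega\,d\gamma_m
\quad\mbox{for all }t_1,\dots,t_m>0 .
\]
Now $v_m(t)$ is the integral of $J(t_1)\cdots J(t_m)u_0$ over $t=t_1>t_2>\dots>t_m>0$
against the nonnegative weight $h_n(t_1-t_2)\cdots h_n(t_{m-1}-t_m)s_n(t_m)$, whose total
mass is $a_m(t)$. Summing over $m$ we arrive at
\[
(u_n(t)|\psi)\le\int\omega\,d\varrho^n_t .
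\]
Integrate over an arbitrary bounded time interval and let $n\to\infty$. By c), e) and
dominated convergence, $(u(t)|\psi)\le\int\omega\,d\varrho_t$ for a.a.\ $t$. Both sides are
continuous on $(0,\infty)$, so the inequality holds for all $t>0$. \eop

\begin{remark}\label{R31}
{\em Taking $F=-(\cdot|\psi)$ with $\psi\ge0$ and $\omega=0$ shows that $S_A(t)$ preserves
positivity. If $A$ does not depend on $t$, then $\cP_\tau=\{e^{-\tau L}\}$, and the choice
$F=\pm(\cdot|\psi)$ returns the subordination formula
\begin{equation}\label{sub}
S_A(t)=\int e^{-\tau L}\,\varrho_t(d\tau).
\end{equation}}
\end{remark}

\section{On the parabolic propagators}\label{S4}
Let $T_\Omega(\sigma)$ be the Dirichlet heat semigroup on $\Omega$, with kernel
$p_\Omega(\sigma,x,y)\le H_\sigma(x-y)$. Functions are extended by zero where necessary.
We use the classical comparison theorem for Schwarz symmetrization \cite{Ba}, \cite{ALT}.
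It says that if $\Omega$ is bounded and $L=-\dv(A(x)D\,\cdot)$, with $A$ bounded, measurable
and $A\xi\cdot\xi\ge\nu|\xi|^2$, then for $f\in L_2(\Omega)$
\[
\int_{B_r(0)}(e^{-\tau L}f)^\#\,dx\le\int_{B_r(0)}T_{\Omega^\#}(\nu\tau)f^\#\,dx,\quad r,\tau>0,
\]
and $T_{\Omega^\#}(\nu\tau)f^\#$ is radially nonincreasing. By the layer cake formula,
\begin{equation}\label{bandle}
\big((e^{-\tau L}f)^\#\,\big|\,g^\#\big)\le\big(T_{\Omega^\#}(\nu\tau)f^\#\,\big|\,g^\#\big),\quad f,g\in L_2 .
\end{equation}
This remains true for $\Omega=\R^N$. Indeed, the Dirichlet semigroups of $L$ on $B_R(0)$
converge strongly to $e^{-\tau L}$ as $R\to\infty$, and $f\mapsto f^\#$ is continuous in $L_2$.

\begin{lemma}\label{L41}
Let $P\in\cP_\tau$, $f,g\in L_2(\Omega)$ and $1\le q\le p\le\infty$. Then
\begin{equation}\label{P1}
|(Pf|g)|\le\big(T_{\Omega^\#}(\nu\tau)f^\#\,\big|\,g^\#\big)\le(H_{\nu\tau}\star f^\#|g^\#),
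\qquad\|P\|_{q\to p}\le(4\pi\nu\tau)^{-\beta}.
\end{equation}
If $\Omega$ is bounded and $\mu=\nu\lambda_1$, then with $C=C(\Omega)$
\begin{equation}\label{P2}
\|P\|_{1\to\infty}\le Ce^{-\mu\tau}\quad(\mu\tau\ge1),\qquad
\|P\|_{q\to p}\le C\big(1+(\mu\tau)^{-\beta}\big)e^{-\mu\tau}\quad(\tau>0).
\end{equation}
\end{lemma}
{\em Proof.} Write $T=T_{\Omega^\#}$. Inequality (\ref{bandle}) is inherited by products: if
it holds for $P_1\in\cP_{\tau_1}$ and $P_2\in\cP_{\tau_2}$, then
\[
\big((P_1P_2f)^\#\big|g^\#\big)\le\big((P_2f)^\#\big|T(\nu\tau_1)g^\#\big)
\le\big(T(\nu\tau_1+\nu\tau_2)f^\#\big|g^\#\big),
\]
because $T$ is self-adjoint and $T(\nu\tau_1)g^\#$ equals its own rearrangement. The
inequalities of Hardy--Littlewood and Young now give (\ref{P1}).

If $\Omega$ is bounded, Poincar\'e's inequality shows that $\|P\|_{2\to2}\le e^{-\mu\tau}$.
For $\mu\tau\ge1$ we split $P$ into three propagators of durations $\frac1{3\mu}$,
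$\tau-\frac2{3\mu}$ and $\frac1{3\mu}$, acting as $L_1\to L_2\to L_2\to L_\infty$. This gives
the first estimate in (\ref{P2}). The second follows from it and H\"older's inequality if
$\mu\tau\ge1$, and from (\ref{P1}) otherwise. \eop

Symmetrization lowers the first eigenvalue, so (\ref{P1}) alone cannot give (\ref{main}).
We remedy this by shrinking the rearranged functions until they fit into $\Omega$. For
bounded $\Omega$ we assume, after a translation, that $B_{2r}(0)\subset\Omega$. Let
$B=B_r(0)$, define $\theta\in(0,1)$ by $\theta\,\Omega^\#=B$, and put
\[
\tilde f(x)=f^\#(x/\theta).
\]
Then $\tilde f$ vanishes outside $B$, and $|\tilde f|_q\le|f|_q$ for all $q$.

\begin{lemma}\label{L42}
Let $\Omega$ be bounded. There is $C=C(\Omega)$ such that
\[
|(Pf|g)|\le C\,\big(T_\Omega(\nu\tau)\tilde f\,\big|\,\tilde g\big)
\quad\mbox{for all }\tau>0,\ P\in\cP_\tau,\ f,g\in L_2(\Omega).
\]
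\end{lemma}
{\em Proof.} There is $c=c(\Omega)>0$ such that for $x,y\in B$
\begin{equation}\label{low}
p_\Omega(\sigma,x,y)\ge cH_\sigma(x-y)\quad(\lambda_1\sigma\le1),\qquad
p_\Omega(\sigma,x,y)\ge ce^{-\lambda_1\sigma}\quad(\lambda_1\sigma\ge1).
\end{equation}
For the first bound, recall that $p_\Omega(\sigma,x,y)/H_\sigma(x-y)$ is the probability that
the path $x+a(y-x)+\sqrt{2\sigma}\,b(a)$, $a\in[0,1]$, stays in $\Omega$, where $b$ is a standard
Brownian bridge. This event contains $\{\max|b|<r\sqrt{\lambda_1/2}\}$, which has positive
probability. For the second, $e^{\lambda_1\sigma}p_\Omega$ is continuous and positive on
$[1/\lambda_1,\infty)\times\overline B\times\overline B$. As $\sigma\to\infty$ it converges
uniformly to $\phi_1(x)\phi_1(y)>0$, where $\phi_1$ is the normalized first eigenfunction
(see \cite{Da}).

Put $\sigma=\nu\tau$. If $\lambda_1\sigma\le1$, then (\ref{low}) and
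$H_\sigma(\theta z)\ge H_\sigma(z)$ imply
\[
(T_\Omega(\sigma)\tilde f|\tilde g)\ge c\,\theta^{2N}\iint H_\sigma(\theta(x-y))f^\#(y)g^\#(x)\,dy\,dx
\ge c\,\theta^{2N}(H_\sigma\star f^\#|g^\#),
\]
and we conclude by (\ref{P1}). If $\lambda_1\sigma\ge1$, then
$(T_\Omega(\sigma)\tilde f|\tilde g)\ge c\,\theta^{2N}e^{-\lambda_1\sigma}|f|_1|g|_1$, and we
conclude by (\ref{P2}). \eop

\section{Proof of the norm estimates}\label{S5}
{\em Proof of Theorem \ref{T1}(i),(ii).} We apply Theorem \ref{transfer} with $F=(\cdot|g)$.
By (\ref{P1}) and (\ref{sub}),
\[
(u(t)|g)\le\int\big(T_{\Omega^\#}(\nu\tau)u_0^\#\,\big|\,g^\#\big)\varrho_t(d\tau)=(U(t)|g^\#).
\]
Part (ii) follows by taking the supremum over $g\in L_2$ with $|g|_{p'}\le1$, and by choosing
$g=\chi_E\operatorname{sign}u(t)$. This includes (i) for $\R^N$. For bounded $\Omega$, Lemma
\ref{L42} gives in the same way
\[
(S_A(t)f|g)\le C\,(S_{\nu I}(t)\tilde f|\tilde g)\le C\,\|S_{\nu I}(t)\|_{q\to p}\,|f|_q\,|g|_{p'},
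\]
which is (\ref{main}). \eop

\noindent{\em Proof of Theorem \ref{T2}.} Fix $t>0$ and write $s=s_\mu(t)$ and $S=S_{\nu I}(t)$.

(i) Let $\beta<1$. By (\ref{P2}) we can apply Theorem \ref{transfer} with $F=|\cdot|_p$ and
$\omega(\tau)=C(1+(\mu\tau)^{-\beta})e^{-\mu\tau}|u_0|_q$. Then (\ref{rho}) and (\ref{mom1})
give (\ref{rate}) with the constant $C(\Omega)(1+\Gamma(1-\beta))$.

Let $\beta=1$ and $1<q<p<\infty$, so that $N\ge3$. By (\ref{main}) it is enough to estimate
$S$, whose kernel is $\int p_\Omega(\nu\tau,x,y)\varrho_t(d\tau)$. For $\mu\tau\le1$ we bound the
integrand by $C\min\{|x-y|^{-N},(\nu\tau)^{-N/2}\}$, which is nonincreasing in $\tau$, and use
(\ref{mom1}) and (\ref{layer}). For $\mu\tau>1$ we bound it by $Ce^{-\mu\tau}$, using (\ref{P2}).
Thus the kernel is at most
\[
\frac{C\mu s}{1-s}\int_0^\infty\min\{|x-y|^{-N},(\nu\tau)^{-N/2}\}\,d\tau+Cs
\le C(\Omega)\,\frac s{1-s}\,|x-y|^{2-N}.
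\]
The Hardy--Littlewood--Sobolev inequality now yields (\ref{rate}).

(ii) We claim that for all $q\le p$ there is $c=c(\Omega,p,q)>0$ with
\begin{equation}\label{kap}
\|S\|_{q\to p}\ge c\,\kappa^\beta s_{\kappa\mu}(t),\quad\kappa\ge1 .
\end{equation}
For $\kappa\ge\kappa_0(\Omega)$ the domain contains a ball with first eigenvalue $\kappa\lambda_1$.
Its positive eigenfunction $\phi$ satisfies $|\phi|_p=c\kappa^\beta|\phi|_q$ by scaling, and
$T_\Omega(\nu\tau)\phi\ge e^{-\kappa\mu\tau}\phi$ by domain monotonicity. Hence
$S\phi\ge s_{\kappa\mu}(t)\phi$, which gives (\ref{kap}). For $1\le\kappa\le\kappa_0$ we use
$S\phi_1=s\phi_1$ and $s\ge s_{\kappa\mu}(t)$.

Now choose $\kappa=1/(1-s)$. By Jensen's inequality and $\log s\ge-(1-s)/s$ we have
$s_{\kappa\mu}(t)\ge s^\kappa\ge s/e$. This proves (ii).

(iii) Let $k(t)>0$; constants may now depend on $t$ and all data. By (\ref{sb}),
$s_\lambda(t)\ge c/\lambda$ for $\lambda\ge\mu$. If $\beta>1$, let $\kappa\to\infty$ in (\ref{kap}).
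It remains to consider $\beta=1$ with $q=1$ or $p=\infty$. Then $N\ge2$, and since $S$ is
self-adjoint we may assume $q=1$ and $p=N/(N-2)$, which means $p=\infty$ if $N=2$.

Put $m(\tau)=\varrho_t((0,\tau])$. By (\ref{mom2}), $m(\tau)\le C\tau$. For $\lambda\ge\mu$ and
$R\ge1$ it follows that
\[
\frac c\lambda\le s_\lambda(t)=\lambda\int_0^\infty e^{-\lambda\tau}m(\tau)\,d\tau
\le m(R/\lambda)+\frac{C(R+1)e^{-R}}\lambda .
\]
Fixing a large $R$, we get $m(\tau)\ge c'\tau$ for $\tau\le1/\mu$. Let
\[
K=\int_{(0,1/\mu]}H_{\nu\tau}\,\varrho_t(d\tau),\qquad K_0=\int_0^{1/\mu}H_{\nu\tau}\,d\tau .
\]
By (\ref{low}), the kernel of $S$ is at least $cK(x-y)$ on $B\times B$. Suppose that
$\|S\|_{1\to p}<\infty$. Applying $S$ to an approximate identity shows that $K\in L_p(B)$.
If $g=g^\#$ is bounded and vanishes outside $B$, then
$\int H_{\nu\tau}g\,dx=\int H_1(x)g(\sqrt{\nu\tau}\,x)\,dx$ is nonincreasing in $\tau$. The reversed
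form of (\ref{layer}) therefore gives $\int Kg\ge c'\int K_0g$. Such $g$ suffice to compute the
$L_p(B)$-norm of the radially decreasing function $K_0$, so $K_0\in L_p(B)$. This is false, since
near the origin $K_0\ge c|x|^{2-N}$ if $N\ge3$, and $K_0\ge c\log(1/|x|)$ if $N=2$. \eop

\noindent{\em Proof of Corollary \ref{C1}.} By Theorem \ref{transfer} and Remark \ref{R31}, a
subsolution satisfies $u(t)\le S_A(t)u_0\le S_A(t)[u_0]_+$ for a.a.\ $t$. Hence
$0\le u_+(t)\le S_A(t)[u_0]_+$, and Theorem \ref{T2}(i) applies. For supersolutions consider
$-u$. \eop

\noindent{\em Proof of Corollary \ref{C2}.} For $\beta<1$ combine Theorem \ref{transfer},
(\ref{P1}) and (\ref{mom2}); the constant is $(4\pi)^{-\beta}\Gamma(1-\beta)$. For $N\ge3$, the
argument used for Theorem \ref{T2}(i), now with (\ref{mom2}), shows that
\[
Z_\nu(t,x)\le C(N)\,[\nu(1*l)(t)]^{-1}|x|^{2-N}.
\]
The case $\beta=1$ thus follows from Theorem \ref{T1}(ii) and the Hardy--Littlewood--Sobolev
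inequality. For the $L_2$-estimate take $q=1$ if $N\le3$, and $q=2N/(N+4)\in(1,2)$ if $N\ge5$.
If $N=4$, the last display and Theorem \ref{T1}(ii) give
$\int_E|u(t)|\le C[\nu(1*l)(t)]^{-1}|E|^{1/2}|u_0|_1$ for all $E$ of finite measure. This is the
weak $L_2$-bound. \eop

\section{On the best constant}\label{S6}
Theorem \ref{T1}(iii) reduces to a question on elliptic equations. Let $\Omega$ be bounded, and
let $A=A(x)$ satisfy ($\mathcal H$) with $\nu=1$. Denote by $w_A\in H^1_0(\Omega)$ the solution of
$-\dv(ADw_A)=1$.

\begin{lemma}\label{L61}
$|w_A|_\infty\le C_\Omega|w_I|_\infty$.
\end{lemma}
{\em Proof.} For $k=g_{1/2}$ one has $\varrho_t(d\tau)=(\pi t)^{-1/2}e^{-\tau^2/(4t)}d\tau$, as is
seen by taking Laplace transforms in $t$ in (\ref{rho}). By (\ref{sub}), (\ref{P2}) and dominated
convergence,
\[
\sqrt{\pi t}\,S_A(t)1\to\int_0^\infty e^{-\tau L}1\,d\tau=w_A\quad\mbox{in }L_\infty(\Omega)
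\mbox{ as }t\to\infty.
\]
The same holds for the matrix $I$. By positivity $\|S_A(t)\|_{\infty\to\infty}=|S_A(t)1|_\infty$,
so the claim follows from (\ref{main}). \eop

\noindent{\em Proof of Theorem \ref{T1}(iii).} a) Let $\Omega$ be a bounded Lipschitz domain with
$C_\Omega=1$. We show that it is a ball, and may assume $N\ge2$. The function $w=w_I$ is continuous
on $\overline\Omega$, positive in $\Omega$ and zero on $\partial\Omega$. Place the origin at a
maximum point of $w$, and let $G$ be the Green function of $-\Delta$ with pole $0$.

Suppose that $Dw$ and $DG$ are linearly independent at some point of $\Omega\setminus\{0\}$. Then
there are $\xi\in\R^N$ and $0\le\chi\in C_0^\infty(\Omega\setminus\{0\})$ with
$\int\chi\,(\xi\cdot Dw)(\xi\cdot DG)\,dx<0$. Let $w_\varepsilon$ correspond to the matrix
$I+\varepsilon\chi\,\xi\otimes\xi$. It is smooth in $\Omega$ and tends to $w$ in $H^1_0$ as
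$\varepsilon\to0$. For small $\varepsilon>0$ we obtain
\[
w_\varepsilon(0)-w(0)=-\varepsilon\int_\Omega\chi\,(\xi\cdot Dw_\varepsilon)(\xi\cdot DG)\,dx>0,
\]
contrary to Lemma \ref{L61}. Hence $Dw\wedge DG=0$ in $\Omega\setminus\{0\}$.

Write $w=w(0)-\frac{|x|^2}{2N}+Q$ and $DG=-c_N(|x|^{-N}x+DR)$. Here $Q$ and $R$ are harmonic in
$\Omega$, $Q(0)=0$ and $DQ(0)=0$. The relation $Dw\wedge DG=0$ becomes
\begin{equation}\label{wedge}
x\wedge\Big(DQ+\frac{|x|^N}N\,DR\Big)=|x|^N\,DQ\wedge DR .
\end{equation}
Near $0$, expand $Q=\sum Q_j$ and $R=\sum R_j$ into homogeneous harmonic polynomials, with $R_j=0$
for $j<0$. Suppose $Q\not\equiv0$, and let $m\ge2$ be the least index with $Q_m\ne0$. The
right-hand side of (\ref{wedge}) is $O(|x|^{N+m-1})=O(|x|^{m+1})$. Comparing the terms of order
$|x|^m$ along rays, we find
\[
x\wedge D\big(Q_m+N^{-1}R_{m-N}\big)(x)=0\quad\mbox{for }|x|=1 .
\]
So $Q_m+N^{-1}R_{m-N}$ is constant on the unit sphere. There $Q_m$ is orthogonal to the constants
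and to $R_{m-N}$, which forces $Q_m=0$, a contradiction. Therefore $w=w(0)-|x|^2/(2N)$ in $\Omega$.
Thus $\Omega$ lies in the ball $\{|x|^2<2Nw(0)\}$ and $\partial\Omega$ lies in its boundary. It
follows that $\Omega$ is this ball.

b) Let $\Omega=\{x\in\R^2:x_1^2/a^2+x_2^2<1\}$ with $a>e$, and put $\varepsilon=1/\log a$. By the
maximum principle $w_I\le(1-x_2^2)/2\le1/2$. On $\Omega\setminus\{0\}$ we use the coordinates
\[
x=\big(ae^{-y}\cos\varphi,\ e^{-\varepsilon y}\sin\varphi\big),\quad y>0,\ \varphi\in\R/2\pi\mathbb Z .
\]
The Jacobian has modulus $\mathcal J=ae^{-(1+\varepsilon)y}(\cos^2\varphi+\varepsilon\sin^2\varphi)$.
The vector field $b=\partial_\varphi x$ is bounded, and $|Dy|=|b|/\mathcal J$.

Let $w_j\ge0$ correspond to the matrix $I+j\,b\otimes b$, $j\in\mathbb N$. The energy identity shows
that $|Dw_j|_2^2+j|b\cdot Dw_j|_2^2$ is bounded. A subsequence therefore converges weakly in $H^1_0$
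to a function $w\ge0$ with $b\cdot Dw=0$, that is, $w=W(y)$ with $W\in H^1_{loc}(0,\infty)$. By
Lemma \ref{L61}, $W\le C_\Omega/2$.

For $\zeta\in C_0^\infty(0,\infty)$ the function $v=\int_0^y\zeta$ lies in $C_0^\infty(\Omega)$ and
satisfies $b\cdot Dv=0$. Hence $(Dw_j|Dv)=\int_\Omega v\,dx$, and the same holds for $w$. The
coordinate ellipse at level $y$ encloses the area $\pi ae^{-(1+\varepsilon)y}$. As $\zeta$ is
arbitrary, we get
\[
W'(y)\int_0^{2\pi}\frac{|b|^2}{\mathcal J}\,d\varphi=\pi ae^{-(1+\varepsilon)y},\quad\mbox{a.a. }y>0.
\]
For $y\le\log a$ we have $|b|\le ae^{-y}$. Since
$\int_0^{2\pi}(\cos^2\varphi+\varepsilon\sin^2\varphi)^{-1}d\varphi=2\pi/\sqrt\varepsilon$, it follows
that $W'\ge\frac12\sqrt\varepsilon\,e^{-2\varepsilon y}\ge\frac12e^{-2}\sqrt\varepsilon$ on
$(0,\log a)$. Integration over this interval yields $C_\Omega\ge e^{-2}\sqrt{\log a}$. \eop

\section{Proof of Theorem \ref{T3}}\label{S7}
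Let $P\in\cP_\tau$. Then $Pu_0=v(\tau)$, where $v$ is the weak solution of a problem
\[
\partial_\sigma v=\dv\big(\tilde A(\sigma,x)Dv\big)\ \mbox{ in }(0,\infty)\times\Omega,\qquad
v|_{\partial\Omega}=0,\quad v(0)=u_0 .
\]
Here $\tilde A$ is piecewise constant in $\sigma$, equals $\nu I$ for $\sigma>\tau$, and obeys the
bounds $\nu$ and $\Lambda$. For $\sigma\le\tau$ we have $v(\sigma)\in\cP_\sigma u_0$. No constant
below depends on $P$ or $\tau$.

(i) By Aronson's theorem \cite{Ar}, the kernel of $P$ lies between $C^{-1}H_{\tau/C}(x-y)$ and
$CH_{C\tau}(x-y)$, where $C=C(N,\nu,\Lambda)$. For $0\le\psi\in L_2$ this gives
\[
C^{-1}(H_{\tau/C}\star u_0|\psi)\le(Pu_0|\psi)\le C\,(H_{C\tau}\star u_0|\psi).
\]
Apply Theorem \ref{transfer} with $F=\pm(\cdot|\psi)$.

(ii) Let $\delta=\min\{\tau,1\}$. By (\ref{P2}), $|v|\le Ce^{-\mu\tau}|u_0|_\infty$ on
$(\tau-\delta,\tau)\times\Omega$. The interior H\"older estimate of Nash and Moser (see \cite{AS}),
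applied on cylinders of radius comparable to $\sqrt\delta$, gives
\[
|Pu_0|_{C^\gamma(\overline{\Omega'})}\le C\delta^{-\gamma/2}\sup_{(\tau-\delta,\tau)\times\Omega}|v|
\le C\big(1+(\mu\tau)^{-\gamma/2}\big)e^{-\mu\tau}|u_0|_\infty .
\]
The H\"older norm is convex, and by the Arzel\`a--Ascoli theorem it is lower semicontinuous on
$L_2(\Omega)$. The stated bound thus follows from Theorem \ref{transfer} and (\ref{mom1}). On compact
subintervals of $(0,\infty)$ the function $u$ is weakly continuous and has relatively compact range in
$C(\overline{\Omega'})$. Hence it is continuous with values in $C(\overline{\Omega'})$.

Now let $0\le u_0\not\equiv0$, so that $v\ge0$. We use the parabolic Harnack inequality \cite{AS} in
the following form: for compact $K\subset\Omega$ and $0<\sigma_1<\sigma_2<\sigma_3$,
\[
\max_Kv(\sigma_1)\le C\min_{[\sigma_2,\sigma_3]\times K}v,\qquad
C=C(\nu,\Lambda,\Omega,K,\sigma_1,\sigma_2,\sigma_3).
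\]
Fix $x_*\in\Omega$. Applying this to time shifts of $v$, we find $M=M(\nu,\Lambda,\Omega)>0$ and $c>0$
such that for all integers $j\ge1$
\begin{equation}\label{chain}
v(j+1,x_*)\ge e^{-M}v(j,x_*),\qquad v\ge c\,v(j,x_*)\ \mbox{ on }[j+1,j+2]\times\Omega' .
\end{equation}
Choose $0\le\varphi\in C_0^\infty(\Omega)$ with $(u_0|\varphi)=2$. The energy inequality
$2\nu\int_0^\infty|Dv|_2^2\,d\sigma\le|u_0|_2^2$ implies
\[
|(v(\sigma)-u_0|\varphi)|\le\Lambda|D\varphi|_2|u_0|_2\sqrt{\sigma/(2\nu)} .
\]
Given $\varepsilon\in(0,1)$, we can therefore fix $\sigma_1\in(0,\varepsilon)$, independent of $P$, with
$(v(\sigma_1)|\varphi)\ge1$. Harnack's inequality then bounds $v$ from below by a positive constant on
$[\varepsilon,2]\times(\Omega'\cup\{x_*\})$. Together with (\ref{chain}) this shows that
\[
Pu_0\ge c_\varepsilon e^{-M\tau}\quad\mbox{on }\Omega'\mbox{ whenever }\tau\ge\varepsilon .
\]
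Let $\chi:(0,\infty)\to[0,1]$ be continuous, equal to $0$ on $(0,\varepsilon]$ and to $1$ on
$[2\varepsilon,\infty)$. Apply Theorem \ref{transfer} with $F=-(\cdot|\psi)$ and
$\omega(\tau)=-c_\varepsilon\chi(\tau)e^{-M\tau}|\psi|_1$, where $\psi\ge0$ vanishes outside $\Omega'$.
If $2\varepsilon\le1/M$, then by (\ref{mom1}) we get for $t\ge1$ and $x\in\Omega'$
\[
u(t,x)\ge c_\varepsilon\big(s_M(t)-\varrho_t((0,2\varepsilon])\big)
\ge c_\varepsilon\,s_M(t)\Big(1-\frac{2eM\varepsilon}{1-s_M(1)}\Big).
\]
It remains to choose $\varepsilon$ small. \eop

\section{Decay rates for some specific kernels}
In this section $\Omega$ is bounded. The asymptotics of $s_\mu$ are taken from
\cite[Section 6]{VZ}.

\begin{example}
Time-fractional diffusion. {\em For $k=g_{1-\alpha}$, (\ref{sb}) shows that $s_\mu(t)$ is comparable
to $(1+t^\alpha)^{-1}$, and $1-s_\mu(t)$ to $t^\alpha(1+t^\alpha)^{-1}$. Hence
\[
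|u(t)|_p\le C\min\{t^{-\alpha\beta},t^{-\alpha}\}\,|u_0|_q,\quad t>0,
\]
for all admissible pairs. For any other pair with $q\le p$ there is no $L_q$--$L_p$ bound at any time,
even for the Laplacian. If $A$ is uniformly bounded and $u_0\not\equiv0$ is bounded and nonnegative,
then Theorem \ref{T3} gives $ct^{-\alpha}\le u(t,x)\le Ct^{-\alpha}$ for $t\ge1$, locally uniformly in
$x$. So the rate is attained for each such matrix, and not only for $\nu I$.}
\end{example}

\begin{example}\label{ex2}
An exponentially weighted kernel. {\em Let $k(t)=g_{1-\alpha}(t)e^{-bt}$ with $b>0$. Then
$s_\mu(t)\le Ce^{-\omega(\mu)t}$, where $\omega(\mu)\in(0,b)$ solves $\omega=\mu(b-\omega)^{1-\alpha}$,
and this exponent is optimal. Corollary \ref{C1} gives the exponent $\omega(\nu\lambda_1)$ in every
$L_p$. Since $\omega(\mu)$ is strictly increasing, this is better than the exponent
$\omega(\nu\lambda_1\rho(p))$ from \cite[Remark 5.1]{VZ} for each $p\ne2$.}
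\end{example}

\begin{example}
Ultraslow diffusion. {\em For $k=\int_0^1g_a\,da$ one has $\mu s_\mu(t)\sim1/\log t$ as $t\to\infty$.
Thus $|u(t)|_\infty\le C|u_0|_q/\log t$ for $t\ge2$ whenever $q\ge1$ and $q>N/2$. If $A$ is uniformly
bounded and $u_0\not\equiv0$ is bounded and nonnegative, then $u(t,x)$ is comparable to $1/\log t$ for
$t\ge2$, locally uniformly in $x$.}
\end{example}

\end{document}
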